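\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\WF}{W\!F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of the Mao--Nakamura theorem on wave front sets for perturbed harmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For harmonic oscillators with short-range perturbations of the metric and the potential, Mao and Nakamura determined the wave front set of a solution from the classical scattering data and the unperturbed evolution. They also showed that singularities recur at time $\pi$. We prove both results, under the same assumptions, by two applications of Gronwall's inequality, one classical and one quantum. The proof uses neither pseudodifferential operators nor asymptotic solutions.
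\end{abstract}

\section{Introduction}

We study the singularities of $u(t)=e^{-itH}u_0$, $u_0\in L^2(\re^n)$, where $n\geq1$, $D=-i\pa_x$ and
\[
H=\frac12\sum_{j,l=1}^n D_j\,a_{jl}(x)D_l+\frac12|x|^2+V(x).
\]
The reference operator is $H_0=\frac12|D|^2+\frac12|x|^2$. We write $a=(a_{jl})$, $b=a-I$ and $\jap{x}=(1+|x|^2)^{1/2}$, and we work under the hypothesis of Mao and Nakamura \cite{MN}.

\begin{ass}
The functions $a_{jl}$ and $V$ are real and smooth, and the matrix $a(x)$ is symmetric and positive definite at every point. For some $\mu>1$ and all multi-indices $\alpha$,
\[
|\pa^\alpha b(x)|\leq C_\alpha\jap{x}^{-\mu-|\alpha|},\qquad
|\pa^\alpha V(x)|\leq C_\alpha\jap{x}^{2-\mu-|\alpha|}.
\]
\end{ass}

As usual, $H$ also stands for the self-adjoint closure of its restriction to $C_0^\infty(\re^n)$.

Let $\exp(sH_k)$ and $\exp(sH_{k_0})$ be the Hamilton flows of $k(x,\xi)=\frac12\xi\cdot a(x)\xi$ and $k_0(x,\xi)=\frac12|\xi|^2$. Let $\mathcal T_\pm$ be the set of points $X_0=(x_0,\xi_0)$ for which the position component of $\exp(sH_k)X_0$ tends to infinity as $s\to\pm\infty$. Points of $\mathcal T_+$ are \emph{forward nontrapping}, and points of $\mathcal T_-$ are \emph{backward nontrapping}. The scattering data
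\[
S_\pm X_0=(x_\pm,\xi_\pm)=\lim_{s\to\pm\infty}\exp(-sH_{k_0})\circ\exp(sH_k)X_0
\]
define bijections of $\mathcal T_\pm$ onto $\{(x,\xi):\xi\neq0\}$. This is standard, and the proof is recalled in Section~2.

The first theorem of \cite{MN} covers times shorter than half a period.

\begin{thm}\label{main}
Let Assumption~A hold, and let $u_0\in L^2(\re^n)$. Suppose that either

(i) $X_0\in\mathcal T_-$ and $0<t_0<\pi$, or

(ii) $X_0\in\mathcal T_+$ and $-\pi<t_0<0$.

\noindent Then, with $S_-$ in case (i) and $S_+$ in case (ii),
\[
X_0\in\WF(u(t_0))\iff S_\mp X_0\in\WF(e^{-it_0H_0}u_0).
\]
\end{thm}

\begin{rem}
Putting $\tau=-t_0$ and $u=u(t_0)$ turns case (ii) into the statement that, for $u\in L^2(\re^n)$, $X_0\in\mathcal T_+$ and $0<\tau<\pi$,
\begin{equation}\label{goal}
X_0\in\WF(u)\iff S_+X_0\in\WF(e^{i\tau H_0}e^{-i\tau H}u).
\end{equation}
This is the form in which we prove it.
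\end{rem}

The second theorem describes the recurrence at half a period. Let $\Gamma(x,\xi)=(-x,-\xi)$.

\begin{thm}\label{rec}
Let Assumption~A hold, and let $u_0\in L^2(\re^n)$. For $X_0\in\mathcal T_\mp$,
\[
X_0\in\WF(u(\pm\pi))\iff S_\pm^{-1}\circ\Gamma\circ S_\mp(X_0)\in\WF(u_0).
\]
\end{thm}

For the flat metric, results of this kind are due to Zelditch \cite{Ze}, Kapitanski--Rodnianski--Yajima \cite{KRY} and Doi \cite{Do}, among others. For variable coefficients without the harmonic potential, microlocal smoothing was proved by Craig--Kappeler--Strauss \cite{CKS}, and the wave front set was characterized by Hassell--Wunsch \cite{HW} and Nakamura \cite{Na}.

The proof in \cite{MN} has two parts. The first finds the high energy limit of the perturbed flow, by a convexity argument and a limit argument for small times, followed by a continuation to all times less than $\pi$. The second solves the Heisenberg equation to infinite order in the Weyl calculus. It needs bounds on all derivatives of the flow, and its details are referred to \cite{Na}. The recent work of Ito--Tagawa \cite{IT} on space-time singularities follows the same scheme. Another approach uses the wave packet transform. In this way Ito--Kato \cite{IK} treat harmonic oscillators with flat metric, improving the order of decay step by step, and Kato--Ogawa--Yoneyama \cite{KOY} treat equations with time-dependent variable coefficients.

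We keep the interaction picture and the scaling of \cite{Na,MN}, and replace both parts of the proof. In the classical part we estimate the interaction Hamiltonian, which is explicit, on a fixed tube around the limiting trajectory. One Gronwall estimate then covers the whole time interval, and no derivative of the flow is needed.

In the quantum part we move to a frame centered on a classical trajectory, and measure the solution in the norm $\|\Lambda^{-M}\cdot\|$, where $\Lambda=|x|^2+|D|^2$. Up to a small error, the Hamiltonian in this frame is a symmetric polynomial in $(x,D)$ without linear terms. In the energy estimate its terms of degree $j$ cost a factor $(h\Lambda)^{j/2-1}$, where $h$ is the semiclassical parameter. For a norm of positive order, this would call for an estimate of still higher order. For our norm of negative order, it is absorbed by the inequality
\[
(h\Lambda)^{j/2-1}\Lambda^{-M}\leq\Lambda^{-M}+h^M\qquad(2\leq j\leq 2M)
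\]
and the conservation of the $L^2$ norm. So a single estimate gives any prescribed order of decay, with no induction and no transport equations.

The moving frame and the Taylor expansion come from the theory of coherent states of Hepp \cite{He}, Hagedorn \cite{Ha} and Combescure--Robert \cite{CR}; Robert \cite{Ro} applies that theory to frequency sets. Our test for the wave front set is a variant of the wave packet characterizations of Folland \cite{Fo} and Kato--Kobayashi--Ito \cite{KKI}. No result of these papers is assumed.

Section~2 contains the classical estimate, and Section~3 the quantum estimate and the proofs of the theorems. Section~4 records what the argument gives for unequal frequencies.

\medskip
We write $\|\cdot\|$ for the norm of $L^2(\re^n)$ and $\mathcal S$ for the Schwartz space. For $\xi_0\neq0$, the relation $(x_0,\xi_0)\notin\WF(u)$ means that $\widehat{\chi u}$ decays rapidly in a conic neighborhood of $\xi_0$, for some $\chi\in C_0^\infty(\re^n)$ equal to $1$ near $x_0$. We use the following elementary properties of $H_0$: the group $e^{-itH_0}$ acts smoothly on $\mathcal S$, and
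\begin{gather}
e^{itH_0}(x,D)e^{-itH_0}=(x\cos t+D\sin t,\ -x\sin t+D\cos t),\label{rot}\\
e^{\mp i\pi H_0}f(x)=e^{\mp i\pi n/2}f(-x).\label{parity}
\end{gather}

\section{High energy estimates for the classical flow}

Fix $X_0\in\mathcal T_+$ and $0<\tau<\pi$. For $0<h\leq1$ we use the time variable $s=t/h\in I_h=[0,\tau/h]$. For $Z=(z,\zeta)\in\re^{2n}$ we set
\begin{align*}
R^h_sZ&=\bigl(z\cos hs+h^{-1}\zeta\sin hs,\ -hz\sin hs+\zeta\cos hs\bigr),\\
q_h(y,\eta)&=\tfrac12\eta\cdot b(y)\eta+h^2V(y),\qquad \ell_h(s,Z)=q_h(R^h_sZ).
\end{align*}
At $h=0$ we take the limits $I_0=[0,\infty)$ and $R^0_sZ=(z+s\zeta,\zeta)$. For $s\in I_h$,
\begin{equation}\label{rows}
\text{the first $n$ rows of $R^h_s$ are $O(\jap{s})$, and the last $n$ are $O(1)$.}
\end{equation}
The classical motion in the interaction picture is given by
\begin{equation}\label{ham}
\dot z=\pa_\zeta\ell_h(s,Z),\qquad \dot\zeta=-\pa_z\ell_h(s,Z).
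\end{equation}
When $h=0$, a curve $Z(s)$ solves \eqref{ham} exactly when $R^0_sZ(s)$ is a trajectory of $k$. Our reference curve is the solution
\[
X(s)=\exp(-sH_{k_0})\circ\exp(sH_k)X_0 .
\]

We recall why it converges. Along $(y,\eta)=\exp(sH_k)X_0$ the energy $k$ is a positive constant, so $|\eta|$ stays between two positive constants. Since $\frac{d}{ds}(y\cdot\eta)=2k+O(\jap{y}^{-\mu})\to2k$, we have $|y|\geq cs$ for large $s$. Hence $\dot\eta=O(s^{-1-\mu})$ and $\frac{d}{ds}(y-s\eta)=b(y)\eta-s\dot\eta=O(s^{-\mu})$. Thus $X(s)$ tends to a limit $X_+=(x_+,\xi_+)=S_+X_0$, and $\xi_+\neq0$.

\begin{lem}\label{tube}
There is $\e_0>0$ such that the following estimates hold uniformly for $0\leq h\leq1$, $s\in I_h$ and $|Z-X(s)|\leq\e_0$. With $(y,\eta)=R^h_sZ$,
\begin{gather}
C^{-1}\jap{s}\leq\jap{y}\leq C\jap{s},\qquad|\eta|\leq C,\label{size}\\
|\pa^\alpha b(y)|+h^2|\pa^\alpha V(y)|\leq C_\alpha\jap{s}^{-\mu-|\alpha|},\label{coef}\\
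|\pa_Z^\alpha\ell_h(s,Z)|\leq C_\alpha\jap{s}^{-\mu}.\label{ell}
\end{gather}
\end{lem}

\begin{proof}
Take $\e_0=|\xi_+|/4$. The points $Z$ in question form a bounded set, so \eqref{rows} gives the upper bounds in \eqref{size}. Choose $s_0$ so that $|X(s)-X_+|\leq\e_0$ for $s\geq s_0$. For such $s$ we have $|\zeta|\geq|\xi_+|/2$, and the concavity of the sine on $[0,\pi]$ gives
\[
|y|\geq\frac{\sin\tau}{\tau}\,\frac{|\xi_+|}{2}\,s-C.
\]
Together with $\jap{y}\geq1$, this proves the lower bound for all $s\in I_h$. Since $h\jap{s}\leq1+\tau$, Assumption~A now gives \eqref{coef}. Finally, \eqref{ell} follows from \eqref{rows}, \eqref{size}, \eqref{coef} and the chain rule.
\end{proof}

\begin{lem}\label{flow}
For every $\e\in(0,\e_0]$ there are $\delta,h_0>0$ with the following property. If $0<h\leq h_0$, $s_*\in I_h$ and $|Z_*-X(s_*)|\leq\delta$, then the solution of \eqref{ham} with $Z(s_*)=Z_*$ exists on $I_h$ and satisfies $|Z(s)-X(s)|<\e$ there.
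\end{lem}

\begin{proof}
Let $r_h(s)=|\nabla_Z(\ell_h-\ell_0)(s,X(s))|$. For fixed $s$ this tends to $0$ as $h\to0$, and it is $O(\jap{s}^{-\mu})$ by \eqref{ell}. Hence $\int_{I_h}r_h\,ds\to0$ by dominated convergence. As long as $|Z(s)-X(s)|\leq\e$, the bound \eqref{ell} with $|\alpha|=2$ gives
\[
|\dot Z-\dot X|\leq C\jap{s}^{-\mu}|Z-X|+r_h(s).
\]
As $\mu>1$, Gronwall's inequality, applied in either direction from $s_*$, yields $|Z-X|\leq C'(\delta+\int_{I_h}r_h\,ds)$. For small $\delta$ and $h$ this is less than $\e/2$. So the solution never reaches the boundary of the tube, and it extends to $I_h$.
\end{proof}

\begin{rem}\label{bij}
The bijectivity of $S_+$ is needed only for Theorem~\ref{rec}. To see it, take any $X_+$ with $\xi_+\neq0$. On the ball $|Z-X_+|\leq|\xi_+|/2$, the bound \eqref{ell} holds for $h=0$, by the same computation. By the contraction principle, for every large $s_0$ the system \eqref{ham} with $h=0$ has exactly one solution on $[s_0,\infty)$ that stays in this ball and tends to $X_+$. It corresponds to a unique trajectory of $k$, which is forward nontrapping. The statements about $S_-$ follow by reversing time.
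\end{rem}

\section{Proof of the main theorems}

Let $\Lambda=|x|^2+|D|^2\geq1$. By a \emph{monomial of degree $j$} we mean a product of $j$ of the operators $x_1,\dots,x_n,D_1,\dots,D_n$, in any order. For such a monomial $P$,
\begin{equation}\label{mono}
\|Pf\|\leq C_j\|\Lambda^{j/2}f\|,
\end{equation}
as one sees by letting creation and annihilation operators act on the Hermite basis. In particular $P\Lambda^{-M}$ and, by taking adjoints, $\Lambda^{-M}P$ are bounded if $j\leq2M$.

Since $[x_l,D_m]$ is a scalar, $[P,\Lambda^M]$ is a linear combination of monomials of degree $2M+j-2$ for each integer $M\geq1$. Splitting each of them after its first $2M$ factors, we get
\begin{equation}\label{comm}
\|\Lambda^{-M}[P,\Lambda^M]f\|\leq C_{j,M}\|\Lambda^{j/2-1}f\|,\qquad j\geq2.
\end{equation}

For $Z=(z,\zeta)$ we define a unitary operator and a norm, both depending on $h$, by
\[
T_Zf(x)=h^{-n/4}e^{ix\cdot\zeta/h}f\Bigl(\frac{x-z}{\sqrt h}\Bigr),\qquad
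\|u\|_{Z,M}=\|\Lambda^{-M}T_Z^*u\|.
\]
Note that $T_Z^*(x,hD)T_Z=Z+\sqrt h\,(x,D)$. These norms detect the wave front set.

\begin{lem}\label{test}
Let $u\in L^2(\re^n)$ and $\xi_0\neq0$. Then $(x_0,\xi_0)\notin\WF(u)$ if and only if $(x_0,\xi_0)$ has a neighborhood $\Omega$ such that, for every integer $M\geq2$,
\begin{equation}\label{small}
\sup_{Z\in\Omega}\|u\|_{Z,M}=O(h^{M-3})\qquad(h\to0).
\end{equation}
\end{lem}

\begin{proof}
Suppose $(x_0,\xi_0)\notin\WF(u)$. Take $\chi$ as in the definition, and let $\theta$ be the indicator function of a small ball centered at $\xi_0$. Write
\[
u=\theta(hD)\chi u+(1-\chi)u+(1-\theta(hD))\chi u=u_1+u_2+u_3 .
\]
Then $\|u_1\|=O(h^\infty)$. For $Z$ in a small fixed neighborhood of $(x_0,\xi_0)$, both $T_Z^*u_2$ and the Fourier transform of $T_Z^*u_3$ vanish on a ball of radius $ch^{-1/2}$ about the origin. Since $\Lambda^{-M}|x|^{2M}$ and $\Lambda^{-M}|D|^{2M}$ are bounded, we obtain $\|u_2\|_{Z,M}+\|u_3\|_{Z,M}\leq Ch^M$.

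Conversely, assume \eqref{small}. Take a real $\chi\in C_0^\infty$, equal to $1$ near $x_0$ and with small support, and take $\varphi\in C_0^\infty$ with $\int\varphi=1$. The functions $\varphi_z(x)=\chi(z+\sqrt h\,x)\varphi(x)$ are bounded in $\mathcal S$, uniformly in $z$ and $h$. They vanish identically unless $z$ is within $O(\sqrt h)$ of $\operatorname{supp}\chi$, and
\[
\chi(x)e^{ix\cdot\zeta/h}=h^{-n/4}\int T_{(z,\zeta)}\varphi_z(x)\,dz .
\]
Pair this with $u$ and use $|\jap{u,T_Z\varphi_z}|\leq\|u\|_{Z,M}\|\Lambda^M\varphi_z\|$. We get $\widehat{\chi u}(\zeta/h)=O(h^{M-3-n/4})$ for every $M$, uniformly for $\zeta$ near $\xi_0$.
\end{proof}

The next lemma is the main step. We keep $X_0$, $\tau$, $X(s)$ and $\e_0$ from Section~2.

\begin{lem}\label{energy}
Let $M\geq2$ be an integer and $0<h\leq1$. Let $Z(s)$ solve \eqref{ham} on $I_h$ with $|Z(s)-X(s)|\leq\e_0$. For $u\in L^2(\re^n)$, put $v(s)=e^{ihsH_0}e^{-ihsH}u$. Then for all $s_1,s_2\in I_h$,
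\[
\|v(s_1)\|_{Z(s_1),M}\leq C_M\bigl(\|v(s_2)\|_{Z(s_2),M}+h^{M-3}\|u\|\bigr),
\]
where $C_M$ does not depend on $h$, $u$, $s_1$, $s_2$ or the solution $Z(\cdot)$.
\end{lem}

\begin{proof}
\emph{Step 1: the moving frame.} Set
\begin{gather*}
U=e^{-ihsH_0}T_{Z(s)},\qquad w(s)=U^*e^{-ihsH}u=T_{Z(s)}^*v(s),\\
Q=h^2(H-H_0)=\tfrac12\,hD\cdot b(x)\,hD+h^2V(x).
\end{gather*}
For $f\in\mathcal S$, the curve $s\mapsto Uf$ is $C^1$ in $\mathcal S$, and $\mathcal S$ lies in the domain of $H$. So we may differentiate $\jap{w,f}=\jap{e^{-ihsH}u,Uf}$. The definition of $T_Z$ gives
\[
ih\,T_{Z(s)}^*\pa_sT_{Z(s)}=-\dot\zeta\cdot z+\sqrt h\,(\dot z\cdot D-\dot\zeta\cdot x),
\]
and therefore, in $\mathcal S'$,
\begin{equation}\label{weq}
ih\,\pa_sw=\bigl(U^*QU+\dot\zeta\cdot z-\sqrt h\,(\dot z\cdot D-\dot\zeta\cdot x)\bigr)w .
\end{equation}
Put $(y,\eta)=R^h_sZ(s)$ and $(Y,\Xi)=R^h_s(x,D)$. By \eqref{rot},
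\begin{equation}\label{conj}
U^*(x,hD)U=(y+\sqrt h\,Y,\ \eta+\sqrt h\,\Xi).
\end{equation}
By \eqref{rows}, the components of $Y/\jap{s}$ and $\Xi$ are linear combinations of the $x_l$ and $D_l$ with uniformly bounded coefficients.

\emph{Step 2: Taylor expansion.} Let $N=2M-2$. Let $\tilde b$ and $\tilde V$ be the Taylor polynomials of $b$ and $V$ of degree $N-1$ at $y$, and define $\tilde Q$ as $Q$ with $\tilde b,\tilde V$ in place of $b,V$. By \eqref{conj},
\begin{align*}
U^*\tilde QU&=\tfrac12(\eta+\sqrt h\,\Xi)\cdot\tilde b(y+\sqrt h\,Y)(\eta+\sqrt h\,\Xi)+h^2\tilde V(y+\sqrt h\,Y)\\
&=\sum_{j=0}^{2M-1}h^{j/2}B_j ,
\end{align*}
where $B_j$ collects the terms with exactly $j$ factors from $(Y,\Xi)$. Each $B_j$ is symmetric. By \eqref{size} and \eqref{coef}, it is a linear combination of monomials of degree $j$ with coefficients $O(\jap{s}^{-\mu})$. Moreover $B_0$ is a real number, and by the chain rule and \eqref{ham},
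\[
B_1=\nabla q_h(y,\eta)\cdot(Y,\Xi)=\nabla_Z\ell_h(s,Z(s))\cdot(x,D)=\dot z\cdot D-\dot\zeta\cdot x .
\]
Thus the linear terms in \eqref{weq} cancel. With a real scalar $c(s)$, we are left with
\begin{equation}\label{weq2}
i\pa_sw=(c+B+h^{-1}E)w,\qquad B=\sum_{j=2}^{2M-1}h^{j/2-1}B_j,\quad E=U^*(Q-\tilde Q)U .
\end{equation}

\emph{Step 3: the remainder.} If $|\pa^\alpha F(x)|\leq C_\alpha\jap{x}^{d-|\alpha|}$ for all $\alpha$, and $m$ is an integer with $0\leq d\leq m$, then for all $x,y$,
\[
\Bigl|F(x)-\sum_{|\alpha|<m}\frac{\pa^\alpha F(y)}{\alpha!}(x-y)^\alpha\Bigr|\leq C\jap{y}^{d-m}|x-y|^m .
\]
For $|x-y|\leq\jap{y}/2$ this is Taylor's theorem. Otherwise each term on the left obeys the bound separately. We apply this with $(F,d,m)=(b,0,N)$, $(\nabla b,0,N-1)$ and $(V,2,N)$. Writing $\omega=|x-y|/\jap{s}$, and using \eqref{size} and $h\jap{s}\leq C$, we find
\[
|b-\tilde b|+h^2|V-\tilde V|\leq C\omega^N,\qquad|\nabla(b-\tilde b)|\leq C\omega^{N-1}.
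\]
Hence, for $f\in\mathcal S$,
\[
\|Ef\|\leq C\sum_{|\beta|\leq2}\|\omega^N(hD)^\beta Uf\|+Ch\sum_{|\beta|=1}\|\omega^{N-1}(hD)^\beta Uf\| .
\]
Now $\omega^m\leq C\sum_l|(x_l-y_l)/\jap{s}|^m$, and conjugation by $U$ turns $(x_l-y_l)/\jap{s}$ into $\sqrt h\,Y_l/\jap{s}$ and $hD$ into $\eta+\sqrt h\,\Xi$. So \eqref{mono} gives
\[
\|Ef\|\leq Ch^{N/2}\|\Lambda^{(N+2)/2}f\|=Ch^{M-1}\|\Lambda^Mf\|.
\]
Since $E$ is symmetric, it follows that
\begin{equation}\label{remainder}
\|\Lambda^{-M}Ew\|\leq Ch^{M-1}\|w\|=Ch^{M-1}\|u\| .
\end{equation}

\emph{Step 4: the energy estimate.} Let $g=\Lambda^{-M}w$, so that $\|g(s)\|=\|v(s)\|_{Z(s),M}$. By \eqref{weq2},
\[
i\pa_sg=(c+B)g+\Lambda^{-M}[B,\Lambda^M]g+h^{-1}\Lambda^{-M}Ew .
\]
For fixed $h$, the right side is bounded and weakly continuous in $L^2$. Also $g$ is norm continuous, so $\frac{d}{ds}\|g\|^2=2\operatorname{Re}\jap{\pa_sg,g}$. The term $(c+B)g$ contributes nothing to this derivative, because $B$ has degree less than $2M$ and is therefore symmetric on the domain of $\Lambda^M$.

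For $2\leq j\leq2M-1$ and $r>0$ we have $r^{j/2-1}\leq1+r^M$. The spectral theorem gives
\[
\|(h\Lambda)^{j/2-1}g\|\leq\|g\|+\|(h\Lambda)^Mg\|=\|g\|+h^M\|u\| .
\]
By \eqref{comm} and the bound on the coefficients of $B_j$, it follows that
\[
\|\Lambda^{-M}[B,\Lambda^M]g\|\leq C\jap{s}^{-\mu}\bigl(\|g\|+h^M\|u\|\bigr).
\]
We may assume $u\neq0$, and then $g(s)\neq0$. Together with \eqref{remainder}, the last estimate gives
\[
\Bigl|\frac{d}{ds}\|g\|\Bigr|\leq C\jap{s}^{-\mu}\|g\|+Ch^{M-2}\|u\| .
\]
Since $\mu>1$ and $I_h$ has length $\tau/h$, Gronwall's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove \eqref{goal}. Put $u'=e^{i\tau H_0}e^{-i\tau H}u$. In Lemma~\ref{energy} we then have $v(0)=u$ and $v(\tau/h)=u'$. Recall that $X(0)=X_0$, and that $X(\tau/h)\to X_+$ as $h\to0$.

Suppose $X_0\notin\WF(u)$. Then \eqref{small} holds for $u$ on the ball of some radius $\e\leq\e_0$ about $X_0$. Take $\delta$ from Lemma~\ref{flow}. For small $h$, every $Z_*$ with $|Z_*-X_+|<\delta/2$ is within $\delta$ of $X(\tau/h)$. The solution of \eqref{ham} with $Z(\tau/h)=Z_*$ thus stays within $\e$ of $X(s)$, and in particular $|Z(0)-X_0|<\e$. Lemma~\ref{energy} gives $\|u'\|_{Z_*,M}=O(h^{M-3})$ for every $M\geq2$, uniformly in $Z_*$. By Lemma~\ref{test}, $X_+\notin\WF(u')$.

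Suppose $X_+\notin\WF(u')$. Then \eqref{small} holds for $u'$ on the ball of some radius $2\e\leq\e_0$ about $X_+$. By Lemma~\ref{flow}, for small $h$ every solution with $|Z(0)-X_0|<\delta$ stays within $\e$ of $X(s)$, and so ends in this ball. Lemmas~\ref{energy} and~\ref{test} now give $X_0\notin\WF(u)$. This proves case (ii).

For case (i), let $\iota(x,\xi)=(x,-\xi)$. Then $\WF(\bar f)=\iota\WF(f)$, $\iota\mathcal T_-=\mathcal T_+$ and $S_+\circ\iota=\iota\circ S_-$. Since $H$ and $H_0$ commute with complex conjugation, case (i) is case (ii) applied to $\bar u_0$, $\iota X_0$ and $-t_0$.
\end{proof}

The recurrence follows by splitting the time interval in half, as in \cite{MN}.

\begin{proof}[Proof of Theorem~\ref{rec}]
Let $f=e^{\pm i\pi H_0/2}u(\pm\pi/2)$ and $X'=S_\pm^{-1}\circ\Gamma\circ S_\mp(X_0)\in\mathcal T_\pm$. Apply Theorem~\ref{main} to the initial state $u(\pm\pi/2)$, first with $t_0=\pm\pi/2$ and then with $t_0=\mp\pi/2$. This gives
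\begin{align*}
X_0\in\WF(u(\pm\pi))&\iff S_\mp X_0\in\WF(e^{\mp i\pi H_0}f),\\
X'\in\WF(u_0)&\iff\Gamma S_\mp X_0\in\WF(f).
\end{align*}
By \eqref{parity}, the two conditions on the right are equivalent.
\end{proof}

\section{Inhomogeneous harmonic potentials}

We now replace $\frac12|x|^2$ by $\frac12\sum_j\nu_j^2x_j^2$, with $\nu_j>0$, in both $H$ and $H_0$. Assumption~A remains in force.

\begin{thm}\label{aniso}
Let $X_0\in\mathcal T_-$, $t_0>0$ and $u_0\in L^2(\re^n)$. Suppose that for each $t\in(0,t_0]$ there is an index $j$ with $\xi_{-,j}\sin\nu_jt\neq0$. Then
\[
X_0\in\WF(e^{-it_0H}u_0)\iff S_-X_0\in\WF(e^{-it_0H_0}u_0).
\]
\end{thm}

\begin{proof}
By complex conjugation it suffices to prove \eqref{goal} with $\tau=t_0$, under the same hypothesis on $\xi_+$. Let $R^h_s$ act on the pair $(z_j,\zeta_j)$ by the formula of Section~2, with $\nu_jh$ in place of $h$. Then \eqref{rows}, \eqref{conj} and the limit $R^0_s$ are unchanged, and only the lower bound in \eqref{size} needs a new argument.

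The vector with components $\zeta_j\sin(\nu_jt)/(\nu_jt)$ is continuous in $(t,\zeta)\in[0,\tau]\times\re^n$, and it does not vanish when $\zeta=\xi_+$. Its length is therefore bounded below for $|\zeta-\xi_+|\leq2\e_0$, if $\e_0$ is small. Hence $|y|\geq cs-C$ as before. The rest of the proof is the same, with the same weight $\Lambda$.
\end{proof}

If no component of $\xi_-$ vanishes, the hypothesis says only that the functions $\sin\nu_jt$ have no common zero in $(0,t_0]$. This is the condition under which \cite[Section~4]{MN} states the result, without a detailed proof and for all directions. In the directions that Theorem~\ref{aniso} excludes, the unperturbed trajectory returns to a bounded region by time $t_0$, and we make no claim about them.

\end{document}
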